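\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm,mathtools}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\n}{\mathfrak n}
\newcommand{\m}{\mathfrak m}
\newcommand{\F}{\mathcal F}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Isome}{\operatorname{Isome}}
\newcommand{\Mid}{\operatorname{Mid}}

\begin{document}

\title[Isometries without local compactness]{Isometries of nilpotent metric groups\\ without local compactness}
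\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study isometries of infinite-dimensional Lie groups whose distance is only required to be left-invariant and compatible with the topology.
Our first result is that, for bi-invariant distances on superreflexive Banach--Lie groups, isometries are analytic.
The second and main result is that every isometry from a connected nilpotent Lie group onto a nilpotent topological group is an isomorphism followed by a left translation, provided that the commutator algebra is superreflexive and the Abelianization has the Radon--Nikod\'ym property.
This covers the nilpotent Lie groups modelled on Hilbert spaces, on reflexive $L^p$ spaces, and on nuclear Fr\'echet spaces.
In finite dimension it gives a proof of the theorem of Kivioja and Le Donne that needs neither Hilbert's 5th problem nor Riemannian geometry.
The main tool is a martingale argument on the orbits of the isometry group.
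\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A \emph{metric group} is here a topological group together with a left-invariant distance that induces its topology. An \emph{isometry} is a bijection that preserves distances. We do not ask the distance to be geodesic, homogeneous, or comparable to any power of a norm, and we do not ask the group to be locally compact. Our first result concerns regularity.

\begin{thm}\label{smooth:thm}
Let $M$ and $M'$ be Banach--Lie groups that are metric groups with bi-invariant distances. If the Lie algebra of $M$ is superreflexive, then every isometry $F\colon M\to M'$ is analytic. If moreover $F(1)=1$, then $F\circ\exp=\exp\circ\Lambda$ for a Banach space isomorphism $\Lambda$ that preserves the triple bracket $[X,[Y,W]]$.
\end{thm}

For nilpotent groups left-invariance suffices, and the conclusion is stronger. By a \emph{connected nilpotent Lie group} we mean a nilpotent Fr\'echet--Lie algebra $\n$, with the Baker--Campbell--Hausdorff product, divided by a discrete central subgroup. Every connected nilpotent Banach--Lie group has this form, and so does every connected nilpotent Fr\'echet--Lie group with a smooth exponential map, see \cite[Section~IV.1]{Neeb}. We write $\n_2$ for the closure of $[\n,\n]$.

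We call a Fr\'echet space \emph{superreflexive} if each continuous seminorm is dominated by a continuous seminorm whose associated Banach space is superreflexive. The \emph{Radon--Nikod\'ym property} is extended to Fr\'echet spaces in the same way. For Banach spaces these are the usual notions. A map between groups is \emph{affine} if it is a homomorphism followed by a left translation. The following is our main result.

\begin{thm}\label{main:thm}
Let $N$ be a metric group that is a connected nilpotent Lie group with Lie algebra $\n$. Assume that
\begin{equation}\label{H}
\begin{gathered}
\n_2\text{ is superreflexive, and}\\
\n/\n_2\text{ has the Radon--Nikod\'ym property.}
\end{gathered}
\end{equation}
Then every isometry from $N$ onto a nilpotent metric group is affine.
\end{thm}

The second group is not assumed to be a Lie group. Thus, for $N$ as in the theorem,
\begin{itemize}
\item[{[\ref{main:thm}.i]}] every nilpotent metric group isometric to $N$ is isomorphic to $N$ as a topological group, and in particular is a Lie group;
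\item[{[\ref{main:thm}.ii]}] the isometry group of $N$ is the semi-direct product of the left translations and the isometric automorphisms.
\end{itemize}

Condition \eqref{H} holds whenever $\n$ is superreflexive. This is the case for Hilbert spaces, for $L^p$ spaces and Schatten classes with $1<p<\infty$, and for nuclear Fr\'echet spaces. So the theorem applies to groups of Sobolev or smooth maps from a compact manifold into a simply connected nilpotent Lie group. It also applies to the Heisenberg-like groups of \cite{DG} built on any space with the Radon--Nikod\'ym property, such as $\ell^1$ or the trace class.

Theorem~\ref{main:thm} joins two lines of work. The first is finite-dimensional. Wolf \cite{Wolf} and Wilson \cite{Wilson} treated Riemannian distances on nilpotent groups, and Carnot groups were treated in \cite{LDO} and the works cited there. Kivioja and Le Donne \cite{KLD} then proved that isometries between finite-dimensional metric Lie groups are analytic, and that they are affine if the groups are connected and nilpotent. The second line is Abelian. After the theorem of Mazur and Ulam \cite{MU}, Banach \cite{Banach} asked what happens when the norm is replaced by an arbitrary translation-invariant distance. Charzy\'nski \cite{Ch} answered in finite dimension. Mankiewicz \cite{Man1,Man2} did so for locally convex spaces under hypotheses of Montel or Krein--Milman type, and the Abelian case of Theorem~\ref{main:thm} is essentially his. We know of no earlier result for arbitrary distances on groups that are both non-Abelian and infinite-dimensional. The closest predecessor of Theorem~\ref{smooth:thm} is the non-commutative Mazur--Ulam theorem of Hatori, Hirasawa, Miura, and Moln\'ar \cite{HHMM}, which requires squaring to expand distances by a definite factor.

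Section~\ref{sec:examples} shows that in Theorem~\ref{main:thm} the second group cannot be merely solvable, and the first cannot be an arbitrary connected nilpotent metric group. On the other hand, we do not know whether \eqref{H} can be dropped, nor whether Theorem~\ref{smooth:thm} holds for all left-invariant distances. We also prove nothing on the quasi-isometric classification problem recalled in \cite{KLD}.

We now describe the proofs. The argument of \cite{KLD} has three stages: the isometry group is locally compact, so it is a Lie group by \cite{MZ}; averaging over a compact stabilizer gives a Riemannian metric; Wolf's theorem applies. None of these is available in infinite dimension. We work instead with the orbits of the stabilizer of the identity.

Let $z$ be central and let $y$ be in its orbit. Pull back the sequence $1,y,\dots,y^n$ by an isometry that sends $z$ to $y$. The resulting path begins with the step $z$. Move this step to the end of the path, and apply the isometry again. This gives a decomposition
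\begin{equation}\label{intro:dec}
y^n=y_1\cdots y_n
\end{equation}
with all the factors in the same orbit. For Cayley graphs this reordering is due to Ryabchenko \cite{Ry}, L\"oh \cite{Loeh}, and Morris, Morris, and Verret \cite{MMV}. The last paper combines it with distortion and with an induction through central quotients, and we follow that scheme.

In a Cayley graph the orbit is finite, and for its largest element in a bi-invariant order the decomposition \eqref{intro:dec} is trivial. In our setting the orbit is only bounded, and there need be no largest element. We therefore iterate \eqref{intro:dec}, choosing a factor at random each time. Modulo $\n_2$ the resulting process is a martingale. In each further layer of the lower central series it is a martingale up to a drift, which is controlled by the previous layers. Pisier's martingale inequality then yields elements for which \eqref{intro:dec} is almost trivial, see Proposition~\ref{prop:walk}. Approximate triviality is enough, because the error can be carried around the orbit by isometries. That last step is Lemma~\ref{lem:prog}, and it is also the basis of Theorem~\ref{smooth:thm}.

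\section{Regularity of isometries}

\subsection{Orbits and progressions}

Let $M$ be a metric group. We denote by $L_x$ the left translation by $x$, by $M^L$ the group of left translations, and by $\Isome(M)$ the isometry group. The \emph{step} of a pair $(p,q)$ is $p^{-1}q$. The \emph{orbit} of $x\in M$ is
\[
O(x)\coloneqq\{k(x): k\in\Isome(M),\ k(1)=1\}.
\]
Orbits partition $M$, and each lies in a sphere centered at $1$. Since $M^L\subseteq\Isome(M)$, a pair has step in $O(x)$ exactly when some isometry sends $(1,x)$ to it. Applying an isometry to $1,x,xx'$, we get
\begin{equation}\label{eq:sub}
O(xx')\subseteq O(x)\,O(x').
\end{equation}
An isometry $F\colon M\to M'$ with $F(1)=1$ conjugates the two isometry groups. Hence $(p,q)$ has step in $O(x)$ if and only if $(F(p),F(q))$ has step in $O(F(x))$.

\begin{definition}
An orbit $O$ is \emph{permutable} if $y_1y_2\in y_2O$ for all $y_1,y_2\in O$. It is \emph{pointed} if for every $\varepsilon>0$ there is $y\in O$ such that
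\[
y^2=y'y''\text{ with }y',y''\in O\quad\Longrightarrow\quad d(y,y')<\varepsilon .
\]
\end{definition}

Orbits consisting of central elements are permutable. If the distance is bi-invariant, then inner automorphisms are isometries, and so every orbit is permutable.

\begin{lemma}\label{lem:prog}
Let $F\colon M\to M'$ be an isometry between metric groups with $F(1)=1$, and let $z\in M$. Assume that $O(z)$ is pointed and that $O(z)$ and $O(F(z))$ are permutable. Then
\[
F(pz^n)=F(p)\bigl(F(p)^{-1}F(pz)\bigr)^n\qquad\text{for all }p\in M,\ n\in\Z .
\]
\end{lemma}

\begin{proof}
We have to show that, for every $p$, the two steps of the path $F(p),F(pz),F(pz^2)$ agree. Replacing $F$ by $x\mapsto F(p)^{-1}F(px)$ does not change $O(F(z))$. So it suffices to prove that $F(z^2)=F(z)^2$.

Set $O\coloneqq O(z)$ and $\Mid(q)\coloneqq\{m\in O: m^{-1}q\in O\}$. Define $\Mid'$ on $M'$ in the same way from $O(F(z))$. Fix $\varepsilon>0$ and take $y\in O$ with $\Mid(y^2)\subseteq B(y,\varepsilon)$. Let $k$ be an isometry of $M$ with $k(1)=1$ and $k(y)=z$. Then $k(y^2)=zz'$ for some $z'\in O$, and
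\[
\Mid(zz')=k\bigl(\Mid(y^2)\bigr)\subseteq B(z,\varepsilon).
\]
Since $O$ is permutable, $z'\in\Mid(zz')$. Thus $d(z,z')<\varepsilon$.

Write $F(z)=u$ and $F(zz')=uu'$, so that $u,u'\in O(F(z))$. This orbit is permutable as well, hence
\[
u'\in\Mid'(uu')=F\bigl(\Mid(zz')\bigr)\subseteq B(u,\varepsilon).
\]
Therefore
\[
d\bigl(F(z^2),u^2\bigr)\le d\bigl(F(z^2),F(zz')\bigr)+d(uu',u^2)=d(z,z')+d(u',u)<2\varepsilon ,
\]
and $\varepsilon$ is arbitrary.
\end{proof}

\subsection{Invariant norms}

In this subsection $M$ is a Banach--Lie group with a bi-invariant distance and superreflexive Lie algebra $\m$. For small $X,Y\in\m$ we write $X*Y\coloneqq\log(\exp X\exp Y)$.

\begin{lemma}\label{lem:norm}
The space $\m$ has an equivalent norm $|\cdot|$ that is uniformly convex and $\Ad$-invariant.
\end{lemma}

\begin{proof}
By Enflo's theorem \cite{Enflo}, we may start from a uniformly convex norm $\|\cdot\|$. Take $r>0$ such that $\exp$ is a chart on $\{\|X\|<2r\}$. Take a ball $B$ for the distance, centered at $1$, and $\delta>0$ such that
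\[
\exp\{\|X\|\le\delta\}\subseteq B\subseteq\exp\{\|X\|<r\}.
\]
Let $\|X\|\le\delta$ and $g\in M$. Since $B$ is invariant under conjugation, $\exp(t\Ad_gX)\in B$ for all $t\in[0,1]$. Hence $\|t\Ad_gX\|$ never equals $r$, and so $\|\Ad_g\|\le r/\delta$.

Put $|X|\coloneqq\sup_g\|\Ad_gX\|$. If $|X|,|Y|\le1$ and $|X-Y|\ge\varepsilon$, then $\|\Ad_gX-\Ad_gY\|\ge\varepsilon\delta/r$ for every $g$. So $\|\Ad_g(X+Y)\|$ is bounded away from $2$, uniformly in $g$.
\end{proof}

\begin{lemma}\label{lem:strict}
There is $r>0$ with the following property. For all $R\in(0,r]$ and $\varepsilon>0$ there is $\eta>0$ such that
\[
|X|,|Y|\le R,\quad |X-Y|\ge\varepsilon\quad\Longrightarrow\quad |X*Y|\le 2R-\eta .
\]
\end{lemma}

\begin{proof}
We first recall why $|X*Y|\le|X|+|Y|$ for small $X,Y$ (compare \cite{Larotonda}). The curve $W(t)\coloneqq X*(tY)$ satisfies $W'=f(\ad W)Y$, where $f(u)=u/(1-e^{-u})$. Since $f(0)=1$, we have $W'(t)=Y+[W(t),V]$ for some $V=V(t)$. Hence
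\[
W(t+h)=\Ad_{\exp(-hV)}W(t)+hY+o(h).
\]
So the upper right derivative of $|W(t)|$ is at most $|Y|$, and the inequality follows.

Now let $X,Y$ be as in the statement. By uniform convexity, $|X+Y|\le2R-\delta$ with $\delta=\delta(R,\varepsilon)>0$. For $t\in(0,1)$ we have
\[
X*Y=\bigl((1-t)X\bigr)*\bigl((tX)*(tY)\bigr)*\bigl((1-t)Y\bigr),
\]
and $|(tX)*(tY)|\le t|X+Y|+Ct^2$ with $C$ independent of $X,Y$. Thus $|X*Y|\le 2R-t\delta+Ct^2$. It remains to choose $t$ small.
\end{proof}

\begin{proposition}\label{prop:pointed}
The orbit $O(z)$ is pointed for all $z$ in a neighborhood of $1$ in $M$.
\end{proposition}

\begin{proof}
Decrease $r$ so that $\exp$ is a chart and $*$ is Lipschitz on the ball of radius $3r$. If $z\neq1$ is close to $1$, then $O(z)\subseteq\exp\{|X|\le r\}$. Let $R$ be the supremum of $|\log y|$ over $O(z)$. Given $\varepsilon>0$, take $\eta$ from Lemma~\ref{lem:strict}, and take $y=\exp W\in O(z)$ with $2|W|>2R-\eta$.

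Suppose that $y^2=y'y''$ with $y'=\exp X$ and $y''=\exp Y$ in $O(z)$. Then $2W=X*Y$, so $|X-Y|<\varepsilon$. Consequently $2|W-X|=|X*Y-X*X|=O(\varepsilon)$, and $|\log(y^{-1}y')|=O(\varepsilon)$. Since the distance induces the topology, $d(y,y')$ tends to $0$ with $\varepsilon$.
\end{proof}

\subsection{Proof of analyticity}

\begin{proof}[Proof of Theorem~\ref{smooth:thm}]
Left translations are analytic isometries, so it is enough to prove the second statement. By Proposition~\ref{prop:pointed}, Lemma~\ref{lem:prog} applies to all $z$ near $1$.

For $X\in\m$ let $\gamma(t)\coloneqq F(\exp tX)$. For all large $n$ and all $k\in\Z$ we have $\gamma(k/n)=\gamma(1/n)^k$. Hence $\gamma$ is a homomorphism on the rationals, and so it is a continuous one-parameter subgroup. Write $\gamma(t)=\exp(t\Lambda X)$. Then $F\circ\exp=\exp\circ\Lambda$, and $\Lambda$ commutes with real scalars. For small $X$ the whole arc $\gamma([0,1])$ lies in a small neighborhood of $1$, so $\Lambda X=\log F(\exp X)$. Thus $\Lambda$ is a homeomorphism between neighborhoods of $0$. By homogeneity it is a homeomorphism between the Lie algebras.

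Apply Lemma~\ref{lem:prog} with $p=\exp Y$, $pz=\exp X$, and $n=2$. For small $X,Y$ it gives
\begin{equation}\label{eq:jordan}
\Lambda\bigl(X*(-Y)*X\bigr)=\Lambda X*(-\Lambda Y)*\Lambda X .
\end{equation}
We insert the expansion
\[
(tX)*(-tY)*(tX)=t(2X-Y)+\tfrac{t^3}{6}\bigl([X,[X,Y]]+[Y,[Y,X]]\bigr)+O(t^4).
\]
Dividing by $t$ and letting $t\to0$, we get $\Lambda(2X-Y)=2\Lambda X-\Lambda Y$. So $\Lambda$ is linear.

The terms of order three in \eqref{eq:jordan}, separated by their degree in $X$, now show that $\Lambda$ preserves $[X,[X,Y]]$. By polarization it preserves $S(X,Y,W)\coloneqq[X,[Y,W]]+[Y,[X,W]]$. The Jacobi identity gives $S(X,Y,W)-S(X,W,Y)=3[X,[Y,W]]$, which completes the proof.
\end{proof}

\section{Affine decomposition}

\subsection{Preliminary lemmas}

Until the proof of Theorem~\ref{main:thm}, the metric group $N$ is a nilpotent Fr\'echet--Lie algebra $\n$ with the Baker--Campbell--Hausdorff product. Thus $1=0$, $x^n=nx$, and $xz=x+z$ when $z$ is central. We denote by $\n_j$ the closure of the $j$-th term of the lower central series, with $\n_1=\n$, and by $s$ the nilpotency step. All seminorms are continuous. The word \emph{bounded} always refers to the vector space topology, not to the distance. By the Hahn--Banach theorem, a polynomial map $\Z\to\n$ with bounded range is constant.

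\begin{lemma}\label{lem:BCH}
Let $\sigma$ be a seminorm on $\n$ that vanishes on $\n_{j+1}$, and let $B\subseteq\n$.
\begin{enumerate}
\item If $B$ is bounded and $P$ is a Lie polynomial in $n$ variables, then there is a seminorm $\tau$ such that
\[
\sigma\bigl(P(x_1,\dots,x_n)-P(x_1',\dots,x_n')\bigr)\le\sum_i\tau(x_i-x_i')
\]
for all $x_i,x_i'\in B$. If $P$ has no linear terms, then $\tau$ can be chosen to vanish on $\n_j$.
\item If $\sigma$ is bounded on $B$ and on the iterated brackets of elements of $B$, then there is $C$ such that $\sigma(b_1\cdots b_m)\le Cm^j$ for all $m\geq1$ and $b_i\in B$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), change the entries of each monomial one at a time. Each resulting term is a bracket with one entry $x_i-x_i'$ and all other entries in $B$. The supremum of $\sigma$ over those other entries is a continuous seminorm in the remaining one. It vanishes on $\n_j$ if the bracket has length at least two. Take for $\tau$ a large multiple of the sum of these seminorms.

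For (2), use Dynkin's formula. The part of degree $i$ of $b_1\cdots b_m$ is a combination of the $m^i$ brackets $[b_{l_1},[b_{l_2},\dots,b_{l_i}]]$. The coefficients depend only on the relative order of $l_1,\dots,l_i$, so they are bounded independently of $m$. The parts of degree $i>j$ lie in $\n_{j+1}$.
\end{proof}

\begin{lemma}\label{lem:bounded}
Every orbit in $N$ is bounded.
\end{lemma}

\begin{proof}
Let $\sigma$ be a seminorm. By nilpotency and continuity of the bracket, there is a ball $B$ centered at $1$ that satisfies the assumption of Lemma~\ref{lem:BCH}(2), with $j=s$. Given $x$, choose $m$ with $x/m\in B$. By \eqref{eq:sub} we have $O(x)\subseteq O(x/m)^m\subseteq B^m$, and $\sigma$ is bounded on $B^m$.
\end{proof}

A continuous automorphism of $N$ is linear, because it preserves one-parameter subgroups and $x+y=\lim_n((x/n)(y/n))^n$.

\begin{lemma}\label{lem:unip}
If $k$ is an isometric automorphism of $N$ and $k-\id$ is a nilpotent operator, then $k=\id$.
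\end{lemma}

\begin{proof}
For each $x$, the map $n\mapsto k^n(x)$ is polynomial and takes values in $O(x)$. So it is constant.
\end{proof}

If $Y$ is a closed subspace of the center of $\n$, then $N/Y$ is a metric group with the distance $d(pY,qY)\coloneqq\inf_{y\in Y}d(p,qy)$. An isometry of $N$ that permutes the cosets of $Y$ induces an isometry of $N/Y$.

\subsection{Decompositions of powers}\label{sec:walk}

In this subsection we assume \eqref{H}. Superreflexivity passes to closed subspaces and to quotients, so each layer $\n_j/\n_{j+1}$ with $j\ge2$ is superreflexive. We use two classical facts on martingales with values in a Banach space $X$.
\begin{itemize}
\item If $X$ has the Radon--Nikod\'ym property, then uniformly bounded martingales converge in $L^1$, see \cite[Chapter~V]{DU}.
\item If $X$ is superreflexive, then by Pisier's theorem \cite{Pisier} there are $q\in[2,\infty)$ and $C$ such that every finite martingale difference sequence $(M_t)$ satisfies
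\begin{equation}\label{eq:pisier}
\sum_t\E\|M_t\|^q\le C\,\E\Bigl\|\sum_tM_t\Bigr\|^q .
\end{equation}
\end{itemize}

Let $O\subseteq\n$ be a nonempty bounded set and let $n\ge2$. Suppose that for each $y\in O$ we are given $c_1(y),\dots,c_n(y)\in O$ with
\begin{equation}\label{eq:dec}
c_1(y)\cdots c_n(y)=y^n .
\end{equation}
Fix $Y_0\in O$ and set $Y_{t+1}\coloneqq c_{i_t}(Y_t)$, where $i_0,i_1,\dots$ are independent and uniform in $\{1,\dots,n\}$. Let $\F_t$ be the $\sigma$-algebra generated by $i_0,\dots,i_{t-1}$. It is finite, so no question of measurability arises. Put
\[
\Delta_t\coloneqq Y_{t+1}-Y_t,\qquad D_t\coloneqq\E[\Delta_t\mid\F_t].
\]
We call a sequence of non-negative numbers \emph{negligible} if its Ces\`aro means tend to $0$.

\begin{proposition}\label{prop:walk}
For every seminorm $\sigma$ on $\n$, the sequence $\E\,\sigma(\Delta_t)$ is negligible.
\end{proposition}

\begin{proof}
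We can write $x_1\cdots x_n=\sum_ix_i+Q(x_1,\dots,x_n)$, where $Q$ is a Lie polynomial without linear terms and $Q(y,\dots,y)=0$. By \eqref{eq:dec},
\begin{equation}\label{eq:drift}
D_t=-\tfrac1n\,Q\bigl(c_1(Y_t),\dots,c_n(Y_t)\bigr).
\end{equation}
We prove the claim for the seminorms that vanish on $\n_{j+1}$, by induction on $j$. The case $j=s$ is the proposition.

For $j=1$, equation \eqref{eq:drift} shows that the image of $Y_t$ in $\n/\n_2$ is a bounded martingale. Dominate $\sigma$ by a seminorm on $\n/\n_2$ whose Banach space has the Radon--Nikod\'ym property. The martingale converges in $L^1$ in that space, so $\E\,\sigma(\Delta_t)\to0$.

Let $j\ge2$, and let $\sigma$ vanish on $\n_{j+1}$. Choose a seminorm $\rho$ on $\n_j$ and a seminorm $\sigma'$ on $\n$, both vanishing on $\n_{j+1}$, such that the Banach space of $\rho$ is superreflexive and
\[
\sigma\le\sigma'\ \text{ on }\n,\qquad \sigma\le\rho\le\sigma'\ \text{ on }\n_j .
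\]
We shall split $\Delta_t$ into a martingale difference in $\n_j$ and a negligible remainder.

By \eqref{eq:drift} and Lemma~\ref{lem:BCH}(1), there is a seminorm $\tau$ vanishing on $\n_j$ with
\[
\sigma'(D_t)\le\frac1n\sum_i\tau\bigl(c_i(Y_t)-Y_t\bigr)=\E[\tau(\Delta_t)\mid\F_t].
\]
By induction, $\E\,\sigma'(D_t)$ is negligible. The seminorm $\tau'(x)\coloneqq\inf_{v\in\n_j}\sigma'(x-v)$ also vanishes on $\n_j$. Choose an $\F_{t+1}$-measurable $\Delta_t'$ with values in $\n_j$ such that
\[
\sigma'(\Delta_t-\Delta_t')\le\tau'(\Delta_t)+2^{-t}.
\]
Again by induction, $\E\,\sigma'(\Delta_t-\Delta_t')$ is negligible. Define
\begin{align*}
M_t&\coloneqq\Delta_t'-\E[\Delta_t'\mid\F_t],\\
R_t&\coloneqq\Delta_t-M_t=(\Delta_t-\Delta_t')-\E[\Delta_t-\Delta_t'\mid\F_t]+D_t .
\end{align*}
Then $(M_t)$ is a martingale difference sequence in $\n_j$, and $\E\,\sigma'(R_t)$ is negligible. Moreover $\sigma'(R_t)\le3A+2$, where $A$ is the $\sigma'$-diameter of $O$. Hence $\E\,\sigma'(R_t)^q$ is negligible too, for the exponent $q$ that \eqref{eq:pisier} associates with $\rho$.

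Let $I$ be an interval of $\ell$ consecutive times. The sum of the $\Delta_t$ over $I$ is a difference of two points of $O$, so
\[
\rho\Bigl(\sum_{t\in I}M_t\Bigr)\le A+\sum_{t\in I}\sigma'(R_t).
\]
By \eqref{eq:pisier},
\[
\sum_{t\in I}\E\,\rho(M_t)^q\le 2^qC\Bigl(A^q+\ell^{q-1}\sum_{t\in I}\E\,\sigma'(R_t)^q\Bigr).
\]
Summing over consecutive intervals of length $\ell$ gives
\[
\limsup_{T\to\infty}\frac1T\sum_{t<T}\E\,\rho(M_t)^q\le\frac{2^qCA^q}{\ell}.
\]
Since $\ell$ is arbitrary, $\E\,\rho(M_t)^q$ is negligible, and by Jensen's inequality so is $\E\,\rho(M_t)$. We conclude because $\sigma(\Delta_t)\le\rho(M_t)+\sigma'(R_t)$.
\end{proof}

\begin{corollary}\label{cor:walk}
In the situation of \eqref{eq:dec}, assume that $O\subseteq\n_j$, and let $\phi$ be a continuous linear functional on $\n$ vanishing on $\n_{j+1}$. Then for every $\varepsilon>0$ there is $y\in O$ such that
\[
\phi(y)>\sup_O\phi-\varepsilon\qquad\text{and}\qquad d\bigl(y^i,\,c_1(y)\cdots c_i(y)\bigr)<\varepsilon\quad\text{for }1\le i\le n .
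\]
\end{corollary}

\begin{proof}
By \eqref{eq:drift} we have $D_t\in\n_{j+1}$, so $\phi(Y_t)$ is a martingale. Start from $Y_0$ with $\phi(Y_0)>\sup_O\phi-\varepsilon/2$. By Markov's inequality, for each $t$ the first condition fails for $y=Y_t$ with probability less than $1/2$.

Take a seminorm $\sigma$ with $\{\sigma<1\}\subseteq B(1,\varepsilon)$. The Lie polynomials $y^{-i}x_1\cdots x_i$ vanish when all the $x_l$ equal $y$. So Lemma~\ref{lem:BCH}(1) gives a seminorm $\tau$ such that the second condition holds whenever $\sum_l\tau(c_l(y)-y)<1$. For $y=Y_t$ this inequality fails with probability at most $n\,\E\,\tau(\Delta_t)$. By Proposition~\ref{prop:walk}, that is less than $1/2$ for some $t$.
\end{proof}

\subsection{Central translations}

We continue to assume \eqref{H}, and we set $Z\coloneqq\n_s$. We first show that the orbits of the powers of a central element grow linearly in the first layer in which its orbit is visible.

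\begin{lemma}\label{lem:linear}
Let $z$ be central with $O(z)\subseteq\n_j$, and let $\phi$ be a continuous linear functional vanishing on $\n_{j+1}$. Then for all $n\ge2$,
\[
\sup_{O(z^n)}\phi\ \ge\ n\sup_{O(z)}\phi .
\]
\end{lemma}

\begin{proof}
Set $O\coloneqq O(z)$. For each $y\in O$ choose an isometry $k=k_y$ with $k(1)=1$ and $k(z)=y$. The points $p_i\coloneqq k^{-1}(y^i)$, for $0\le i\le n$, form a path with all steps in $O$, and $p_0=1$, $p_1=z$. Define a second path by
\[
q_i\coloneqq p_{i+1}z^{-1}\quad(0\le i<n),\qquad q_n\coloneqq p_n .
\]
It has the same endpoints. Since $z$ is central, its steps are those of the first path, with $z$ moved to the end. Hence the elements $c_i(y)\coloneqq k(q_{i-1})^{-1}k(q_i)$ lie in $O$ and satisfy \eqref{eq:dec}.

The orbit $O$ is bounded by Lemma~\ref{lem:bounded}. Given $\varepsilon>0$, take $y$ from Corollary~\ref{cor:walk}. Right translation by $z$ equals $L_z$, so it is an isometry. For $1\le i<n$ we get
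\[
d(p_iz,p_{i+1})=d(p_i,q_i)=d\bigl(y^i,c_1(y)\cdots c_i(y)\bigr)<\varepsilon .
\]
By the triangle inequality $d(z^n,p_n)<n\varepsilon$. Applying $k$ gives $d(k(z^n),y^n)<n\varepsilon$.

Both $y^n$ and $k(z^n)$ lie in the subgroup $\n_j$, by \eqref{eq:sub}, and $\phi$ is a homomorphism on this subgroup. Therefore
\[
\sup_{O(z^n)}\phi\ge\phi(k(z^n))\ge n\Bigl(\sup_O\phi-\varepsilon\Bigr)-\sup_{B(1,n\varepsilon)}|\phi| .
\]
The last term tends to $0$ as $\varepsilon\to0$.
\end{proof}

\begin{lemma}\label{lem:last}
If $z\in Z$, then $O(z)\subseteq Z$.
\end{lemma}

\begin{proof}
The set of $z\in Z$ with $O(z)\subseteq Z$ is closed, since isometries are continuous. By \eqref{eq:sub} it is stable under addition. So we may assume that $z=[a_1,[a_2,\dots,a_s]]$ with $a_i\in\n$, because the finite sums of such brackets are dense in $Z$.

For a positive integer $t$, the iterated group commutator of $a_1^t,\dots,a_s^t$ equals $t^sz$. Hence $z^{t^s}$ is a product of $ct$ of the elements $a_i^{\pm1}$, where $c$ depends only on $s$. Let $B$ be the union of the orbits of these elements. It is a bounded set, and $O(z^{t^s})\subseteq B^{ct}$ by \eqref{eq:sub}.

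Suppose that $O(z)\not\subseteq Z$. Then for some $j<s$ we have $O(z)\subseteq\n_j$ and $O(z)\not\subseteq\n_{j+1}$. Choose a continuous linear functional $\phi$ that vanishes on $\n_{j+1}$ and is positive somewhere on $O(z)$. Lemma~\ref{lem:linear} and Lemma~\ref{lem:BCH}(2) give
\[
t^s\sup_{O(z)}\phi\le\sup_{B^{ct}}\phi\le C(ct)^j\qquad\text{for all }t\ge2 .
\]
This is impossible, as $j<s$.
\end{proof}

\begin{proposition}\label{prop:central}
Every isometry of $N$ normalizes the group $Z^L$ of translations by elements of $Z$.
\end{proposition}

\begin{proof}
It is enough to consider an isometry $k$ with $k(1)=1$. Let $z\in Z$. The orbit $O(z)=O(k(z))$ lies in $Z$ by Lemma~\ref{lem:last}, so it is permutable. It is also pointed. Otherwise there would be $\varepsilon>0$ and, for each $y\in O(z)$, a decomposition $y^2=c_1(y)c_2(y)$ in $O(z)$ with $d(y,c_1(y))\ge\varepsilon$. This contradicts Corollary~\ref{cor:walk} with $\phi=0$.

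By Lemma~\ref{lem:prog}, for each $p$ there is $y(p)\in Z$ with $k(pz^n)=k(p)\,y(p)^n$ for all $n\in\Z$. The pair $(z^n,pz^n)$ has step $p$. So its image under $k$ has step in $O(p)$, that is,
\[
k(p)+n\bigl(y(p)-y(1)\bigr)\in O(p)\qquad\text{for all }n\in\Z .
\]
As $O(p)$ is bounded, $y(p)=y(1)$. Thus $k\circ L_z=L_{y(1)}\circ k$. The same holds for $k^{-1}$.
\end{proof}

\subsection{Proof of affinity and its consequences}

We shall use the following remark, which is \cite[Lemma~3.1]{KLD}. Suppose that a bijection $F$ between groups fixes the identity and conjugates each left translation to a left translation. Evaluating at the identity gives $F\circ L_x\circ F^{-1}=L_{F(x)}$, so $F$ is a homomorphism.

\begin{proposition}\label{prop:self}
If $\n$ satisfies \eqref{H}, then every isometry of $N$ is affine.
\end{proposition}

\begin{proof}
We show by induction on $s$ that every isometry $g$ normalizes $N^L$. For $s=1$ this is Proposition~\ref{prop:central}.

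Let $s\ge2$. By Proposition~\ref{prop:central}, $g$ permutes the cosets of $Z$, so it induces an isometry of $N/Z$. The algebra $\n/Z$ has step $s-1$ and satisfies \eqref{H}. By induction, for each $x\in N$ there is $x'\in N$ such that the isometry
\[
S\coloneqq L_{x'}^{-1}\circ g\circ L_x\circ g^{-1}
\]
preserves every coset of $Z$. Moreover $S$ commutes with $Z^L$, because $Z^L=g\circ Z^L\circ g^{-1}$.

Hence $S(p)=p\,c(p)$ for a map $c\colon N\to Z$ that is constant on the cosets of $Z$. It follows that $S^n(p)=p\,c(p)^n$. The pair $(S^n(1),S^n(p))$ therefore has step
\[
p+n\bigl(c(p)-c(1)\bigr)\in O(p).
\]
By Lemma~\ref{lem:bounded}, $c$ is constant. So $S$ is a left translation, and then so is $g\circ L_x\circ g^{-1}$.
\end{proof}

The next statement replaces the description of $N$ as the nilradical of its isometry group, used in \cite{Wolf,Wilson,KLD}. It does not require \eqref{H}.

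\begin{proposition}\label{prop:unique}
If a nilpotent group $H$ of affine isometries of $N$ acts transitively, then $H=N^L$.
\end{proposition}

\begin{proof}
We use induction on the nilpotency class of $H$, for all $N$ at once. If $H$ is trivial, then $N$ is a point.

Let $T=L_x\circ k$ be central in $H$, where $k$ is an automorphism. Each $p\in N$ is $h(1)$ for some $h\in H$, and then $T(p)=h(x)$. So the step $p^{-1}x\,k(p)$ of the pair $(p,T(p))$ lies in $O(x)$. Along each line through the origin this step is a bounded polynomial in $p$, hence it is constantly equal to $x$. Thus $k(p)=x^{-1}px$, that is, $k=e^{-\ad x}$. By Lemma~\ref{lem:unip} we have $k=\id$, and $x$ is central.

Consequently the center of $H$ consists of translations by central elements of $N$. Let $Y$ be the closed linear span of these elements. Since $H$ commutes with those translations, the automorphism part of each $h\in H$ fixes $Y$ pointwise. So $H$ acts transitively on $N/Y$ by affine isometries, and its center acts trivially. By induction, $H$ acts on $N/Y$ by translations.

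The automorphism part of each $h\in H$ is therefore the identity both on $Y$ and on $\n/Y$. By Lemma~\ref{lem:unip} it is the identity. Hence $H\subseteq N^L$, and equality follows from transitivity.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:thm}]
Let $F\colon N\to M$ be an isometry onto a nilpotent metric group. We may assume that $F(1)=1$.

Suppose first that $N$ is simply connected, so that $N=\n$ as above. Then $F^{-1}\circ M^L\circ F$ is a transitive nilpotent group of isometries of $N$. By Propositions~\ref{prop:self} and~\ref{prop:unique} it equals $N^L$. So $F$ is a homomorphism.

In general, $M$ is homeomorphic to $N$, so it is connected and locally contractible. Its universal covering group $\tilde M$ is a central extension of $M$, hence nilpotent. On each of the covers $\tilde N=\n$ and $\tilde M$, with projection $\pi$, define
\[
\tilde d(p,q)\coloneqq\inf\{\operatorname{diam}\pi(\gamma):\gamma\text{ is a path from }p\text{ to }q\}.
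\]
This function is left-invariant and symmetric, and it satisfies the triangle inequality. Small path-connected neighborhoods of $1$ have small $\tilde d$-diameter. Conversely, let $U$ be a sheet through $1$ over an evenly covered open set, and let $B(1,r)\subseteq\pi(U)$. A path from $1$ whose projection has diameter less than $r$ stays in $U$. Thus $\tilde d$ is a distance inducing the topology.

The lift $\tilde F\colon\tilde N\to\tilde M$ with $\tilde F(1)=1$ is an isometry for these distances. By the first case it is a homomorphism, and therefore so is $F$.
\end{proof}

Since $F$ is also a homeomorphism, we obtain [\ref{main:thm}.i]. Taking $M=N$ gives
\[
\Isome(N)=N^L\rtimes\{k\in\operatorname{Aut}(N): k\text{ is an isometry}\},
\]
which is [\ref{main:thm}.ii].

\begin{remark}
Let $N$ be as in Theorem~\ref{main:thm}. Let $G$ be a group of homeomorphisms of $N$ that contains $N^L$ and is uniformly equicontinuous for $d$. Then $\sup_{g\in G}\min\{1,d(g(p),g(q))\}$ is a $G$-invariant distance that induces the topology. Hence $G$ consists of affine maps.
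\end{remark}

\section{Examples for the sharpness of the assumptions}\label{sec:examples}

The finite-dimensional examples of \cite[Section~4]{KLD} already show that connectedness and nilpotency are needed in Theorem~\ref{main:thm}. They also show that the isometries of Theorem~\ref{smooth:thm} need not be affine, since inversion is an isometry of every bi-invariant distance. Here we give examples that only exist in infinite dimension.

If the second group in Theorem~\ref{main:thm} is only solvable, then it need not be a Banach--Lie group, even when the first is a Hilbert space. The following variant of Milnor's rototranslation group \cite{Milnor} shows this. On the complex space $\ell^2$, with basis $(e_n)_{n\ge1}$, let $U_te_n\coloneqq e^{int}e_n$. Equip $M\coloneqq\ell^2\times\R$ with its Hilbert distance and with the product
\[
(v,t)\cdot(w,u)\coloneqq(v+U_tw,\ t+u).
\]
Then $M$ is a metabelian metric group, isometric to a Hilbert space. The elements $(e_n/n,\,2\pi/n)$ tend to the identity. They have no square root, because the $n$-th coordinate of $w+U_{\pi/n}w$ vanishes for every $w$. In a Banach--Lie group all the elements near the identity have a square root, so $M$ is not one.

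Some linear structure on the first group is needed as well. For a countable group $A$, let $L^0(A)$ be the group of measurable maps $[0,1]\to A$, modulo null sets. Let the distance between two maps be the measure of the set where they differ. This is a complete, geodesic, and contractible metric group, and every bijection $A\to A'$ induces an isometry $L^0(A)\to L^0(A')$. Take for $A$ the integers and for $A'$ the integer Heisenberg group. We obtain two isometric connected nilpotent metric groups, of which only one is Abelian.

Finally, condition \eqref{H} enters only through Proposition~\ref{prop:walk}, and that proposition is false without it. In the Abelian group $L^1[0,1]$, let $O$ consist of the functions $|I|^{-1}\mathbf 1_I$, with $I$ a dyadic interval. Each element of $O$ is the average of the two elements associated with the halves of $I$, and it is at distance $1$ from both. We do not know whether a set of this kind can lie in an orbit of the isometry group, for some translation-invariant distance on a Banach space.

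\end{document}
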